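# Wiretap codes from arbitrary channel codes beyond the random-coding secrecy exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Matsumoto turn any channel code with $L$ words into a wiretap code with $M$ messages and leakage at most $s^{-1}(M/L)^se^{\phi(s)}$. Here $\phi$ is the Gallager function and $s\le 1/2$. Later work extended the range to $s\le1$. We prove a privacy amplification theorem for every $s\ge1$, by reweighting the encoder inside the bins of a random hash function. At high randomization rates it gives, for arbitrary codes, secrecy exponents larger than the exact exponent of random codes. For binary memoryless symmetric eavesdroppers we also improve the range $s\le1$ and prove a matching converse. This determines, at every randomization rate, the best exponent that can be guaranteed in terms of $L/M$.

## 1. Setting and previous results

Logarithms are natural. A code $\mathcal C$ has $L\ge2$ distinct words. When $x\in\mathcal C$ is sent, Eve observes $Z$ with density $W_x$ with respect to a fixed measure. Any artificial prefix channel is absorbed into $W$.

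A *scheme* with $M$ messages consists of a map $f:\mathcal C\to[M]$ and distributions $\pi_m$ supported on $f^{-1}(m)$. To send the message $S=m$, Alice transmits $X\sim\pi_m$. Bob runs the given decoder of $\mathcal C$ and applies $f$, so his maximal error probability does not increase. The leakage is $I(S;Z)$, with $S$ uniform unless stated otherwise.

For weights $P$ on $\mathcal C$, write $Q_P=\sum_xP_xW_x$. For a probability vector $P$, put
$$
e^{\psi(s,P)}=\int Q_P^{-s}\sum_xP_xW_x^{1+s},\qquad
e^{\phi(s,P)}=\int\Big(\sum_xP_xW_x^{1/(1-s)}\Big)^{1-s},
$$
with $\phi(1,P)$ defined as a limit.

In the *standard scheme*, $F$ is drawn from a two-universal family with bins of equal size, and $\pi_m$ is uniform on $F^{-1}(m)$. Let $U$ be uniform on $\mathcal C$. The main theorem of Hayashi and Matsumoto [1] is
$$
I(S;Z|F)\le s^{-1}(M/L)^se^{\phi(s,U)},\qquad 0<s\le\tfrac12 .
$$
Hayashi [2] proved that $\psi\le\phi$ on $[0,1]$ and that
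$$
I(S;Z|F)\le s^{-1}(M/L)^se^{\psi(s,U)},\qquad 0<s\le1. \tag{1}
$$

Now consider $n$ uses of a memoryless channel, with $L/M\ge e^{nr}$. We call $r$ the randomization rate. An exponent $E$ is achieved if the leakage is at most $e^{-nE+o(n)}$. The best previous results I know are as follows.

* **Arbitrary codes.** The exponent
$$E_G(r)=\max_{0\le s\le1}\big[sr-\max_P\phi(s,P)\big]$$
is achievable, where $\phi$ refers to one channel use [1, 2, 3]. Even for a given linear code over an additive channel, the single-letter bound of [2, Sec. V] uses $\phi$.
* **Random codes.** Codes drawn i.i.d. from $P$ achieve
$$E_H(r)=\max_{0\le s\le1}[sr-\psi(s,P)]$$
by [2]. Bastani Parizi, Telatar and Merhav [4] proved that this is exact for the ensemble. They also found the exact exponent of the constant-composition ensemble.
* **Other criteria.** Regula and Cheng [5] prove ensemble tightness of hashing in trace distance. He, Pradhan and Winter [6] beat random coding at high rates for soft covering in total variation, and also use nonuniform weights. There the codebook is designed freely, whereas here it is given.

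## 2. New results

For positive weights $P$, define the positive semidefinite matrix
$$
G_P(x,x')=\sqrt{P_xP_{x'}}\int \frac{W_xW_{x'}}{Q_P}.
$$
It is unchanged by rescaling $P$. If $X\sim P$, its quadratic form at the vector $(\sqrt{P_x}\,\xi(x))_x$ is $\mathbb E\big[\mathbb E[\xi(X)|Z]^2\big]$. In particular, its largest eigenvalue is $1$. Define
$$
d(\lambda)=\sup_P\operatorname{tr}G_P(G_P+\lambda I)^{-1},\qquad
\Lambda_s=\sup_P\operatorname{tr}G_P^{1/s}.
$$
Fix $C=15000$. This constant is not optimized.

**Theorem 1 (privacy amplification for all $s\ge1$).** Let $0<\lambda\le1$ and $L/M\ge C\,d(\lambda)\ln L$. With probability at least $1-1/L$, a uniformly random map $F:\mathcal C\to[M]$ admits distributions $\pi_m$ on $F^{-1}(m)$ such that
$$
I(S;Z)\le\lambda\quad\text{for every distribution of }S .
$$
Each $\pi_m$ has at most $2L/M$ atoms, each of mass at most $15M/L$. In particular, for every $s\ge1$ there is a scheme with
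$$
I(S;Z)\le\Big(C\ln L\cdot\frac ML\,\Lambda_s\Big)^{s}, \tag{2}
$$
provided the right side is at most $1$.

The bound on the atoms shows that Bob's average error probability grows by a factor of at most $15$. Since $\Lambda_1=\sup_Pe^{\psi(1,P)}\le e^{\phi(1,U)}$, inequality (2) continues the Gallager-function bound past $s=1$, up to a logarithmic factor.

As in [1], the bound can be evaluated without knowing the code.

**Theorem 2 (single-letter bounds).**

(a) Let $W$ have $q$ inputs. Suppose $\eta\in(0,1]$ satisfies $\operatorname{Var}\mathbb E[\xi(X)|Z]\le\eta\operatorname{Var}\xi(X)$ for all one-letter input laws and all functions $\xi$. Then every code of length $n$ satisfies
$$\Lambda_s\le\big(1+(q-1)\eta^{1/s}\big)^n\qquad(s\ge1).$$

(b) Let $Z=x+N(0,I_n)$, with $\|x\|^2\le n\gamma$ on $\mathcal C$ and $\ln L=O(n)$. Define $\delta$ by $(1+\delta)\ln(1+\delta)-\delta\ln\delta=r$. For every $\rho>1$, every such sequence of codes achieves the exponent
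$$r+2\delta\ln\rho-\gamma(1+\rho)^2$$
whenever it is positive.

(c) Let $W$ have a finite input alphabet, and let all codewords have composition $P$. Modify the encoder so that, with probability $\nu>0$, it sends an i.i.d. $P$ word instead of the codeword. This adds at most $\nu$ to Bob's error probability. The modified channel satisfies
$$\Lambda_s\le\nu^{-1/s}\big(\operatorname{tr}G_P^{1/s}\big)^n\qquad(s\ge1),$$
where $G_P$ is the one-letter matrix on the support of $P$.

In (b) we have $\delta\ge e^{r-1}-1$, so the exponent grows at least exponentially in $r$. Exponents obtained from (1) never exceed $r$.

In (c), taking $\nu=1/n$ gives the exponent $\sup_{s\ge1}s(r-\ln\operatorname{tr}G_P^{1/s})$. At $s=1$ this expression equals $r-\psi(1,P)$. Its derivative there is $r-H_0$, where $H_0$ is the Shannon entropy of the normalized spectrum of $G_P$. So it strictly exceeds $E_H(r)$ when $r>\max\{\psi'(1,P),H_0\}$.

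### Binary symmetric eavesdroppers

Binary memoryless symmetric (BMS) channels include the binary symmetric, erasure and binary-input Gaussian channels. Passing to a sufficient statistic, every BMS channel has the form
$$
W_x(dz)=(1+xz)\,Q(dz),\qquad x\in\{\pm1\},
$$
where $Q$ is a symmetric law on $[-1,1]$. Put
$$
\eta=\mathbb E_Qz^2,\qquad \psi(s)=\ln\mathbb E_Q(1+z)^{1+s},\qquad E_H(r)=\max_{0\le s\le1}[sr-\psi(s)],
$$
and assume $0<\eta<1$.

**Theorem 3.** For $n$ uses of a BMS channel, every input law $P$ and every $0<s\le1$, we have $\psi(s,P)\le n\psi(s)$. Hence the unmodified scheme of [1] satisfies
$$I(S;Z|F)\le s^{-1}(M/L)^se^{n\psi(s)}$$
for every code.

Hölder's inequality $\psi(s)\le\phi(s,\text{uniform})$ is strict for $0<s\le1$ unless $|z|\in\{0,1\}$ almost surely. So, except for erasure channels, Theorem 3 strictly improves $E_G(r)$ at every $r$ above Eve's capacity.

Let $\mathcal I(\mathcal C,M)$ be the least leakage of any scheme, and define
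$$
\mathcal I_n(r)=\max\{\mathcal I(\mathcal C,M):\ \mathcal C\subseteq\{\pm1\}^n,\ M\ge2,\ |\mathcal C|/M\ge e^{nr}\}.
$$
Let $h$ be the binary entropy function. Put $\delta(r)=h^{-1}(r)\in(0,\frac12)$ and $r_*=h(\eta/(1+\eta))$.

**Theorem 4 (exact worst-case exponent).** For $0<r<\ln2$,
$$
\lim_{n\to\infty}-\frac1n\ln\mathcal I_n(r)=E^*(r):=
\begin{cases}E_H(r),& r\le r_*,\\[2pt] \delta(r)\ln(1/\eta),& r\ge r_*.\end{cases}
$$
Moreover, $E^*(r)>E_H(r)$ for $r>r_*$.

For example, let Eve have a binary symmetric channel with crossover probability $0.4$, and let $r=0.5$.

| Bound | Codes covered | Exponent |
|---|---|---|
| Hayashi–Matsumoto [1] | all | 0.230 |
| $E_G$ [2, 3] | all | 0.337 |
| $E_H$ [2, 4] | random | 0.461 |
| Theorem 4 | all | **0.643** |

No sharper analysis of $I(S;Z|F)$ in the standard scheme could give the last line, which exceeds $r$.

**Proposition 5.** For a BMS channel, any code and $M\ge2$, the standard scheme has $I(S;Z|F)\ge\eta^2M/(2nL)$.

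**Scope.** Theorem 1 is an existence result: the hash function and the weights are not claimed to be efficiently computable. The worst case in Theorem 4 ranges over $M$ as well as over codes. It proves optimality among bounds that, like those of [1], depend on the sizes only through $L/M$. If $M=2\lfloor e^{nR}\rfloor$ is prescribed and $r+R<\ln2$, the proof places the worst-case exponent between $E^*(r)$ and $E^*(r+R)$.

**Sources of ideas.** Theorem 1 draws on ridge-leverage quadrature [7], positive-weight quadrature [8], and reweighting to cap leverage scores [9]. Two additional problems arise here: we need $M$ disjoint positive rules with a common target, and the relevant norm depends on that target. Theorem 2 uses comparison with erasure channels [10] and Gaussian moment matching [11]. The converse uses the Sauer–Shelah lemma in the manner of Elton [12].

The expression $\delta(r)\ln(1/\eta)$ has the familiar Gilbert–Varshamov form, and duality arguments for linear coset codes are well known [13]. What is new is that every code attains this exponent and that it is optimal in the worst case.

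## 3. Proof of Theorem 1

We use the scalar Chernoff and Bernstein inequalities, and the following matrix Chernoff bound [14]. If $Y_i$ are independent $k\times k$ matrices with $0\preceq Y_i\preceq BI$ and $\sum_i\mathbb EY_i=I$, then
$$
\Pr\Big[\lambda_{\min}\Big(\sum_iY_i\Big)\le\tfrac12\Big]\le k\,e^{-1/(8B)}. \tag{3}
$$

Write $d=d(\lambda)$, which is at least $1/2$, and put $\tau=2d/L<1$.

### Step 1: choosing the target distribution

For $p\in[\lambda\tau,1]^{\mathcal C}$, define the $L^2$ functions $u_x=p_xW_x/\sqrt{Q_p}$. On their span, let
$$
\Sigma=\sum_xu_xu_x^*,\qquad H=\Sigma+\lambda I,\qquad t_x(p)=\langle u_x,H^{-1}u_x\rangle .
$$
The Gram matrix of the $u_x$ is $A=D^{1/2}G_pD^{1/2}$, where $D=\operatorname{diag}(p)\preceq I$. We have $t_x=(A(A+\lambda I)^{-1})_{xx}$, which is continuous in $p$ by dominated convergence.

The matrix $A$ has the same spectrum as $G_p^{1/2}DG_p^{1/2}\preceq G_p$. Also $\|u_x\|^2\le p_x$, because $p_xW_x\le Q_p$. Therefore
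$$
\sum_xt_x(p)\le d,\qquad t_x(p)\le p_x/\lambda. \tag{4}
$$

Consider the map that sends each $p_x$ to the point of $[\lambda\tau,1]$ nearest to $p_x+\tau-t_x(p)$. By Brouwer's theorem it has a fixed point $p$, which we now fix.

If $t_x>\tau$, then $p_x=\lambda\tau$, contradicting (4). If $t_x<\tau$, then $p_x=1$. So $p_x<1$ forces $t_x=\tau$, and by (4) this happens for at most $d/\tau=L/2$ words. With $u=\sum_xu_x=\sqrt{Q_p}$, we obtain
$$
t_x\le\tau\ \text{ for all }x,\qquad \|u\|^2=\sum_xp_x\ge L/2. \tag{5}
$$
The common target will be $\bar Q=Q_p/\|u\|^2$.

### Step 2: two independent samples in each bin

Put $\alpha=1/(2M)$. Independently of $F$ and of each other, give the words labels in $\{0,1\}^2$. The label $(1,1)$ has probability $M\alpha^2$. Each of $(1,0)$ and $(0,1)$ has probability $M\alpha(1-\alpha)$. These three probabilities sum to less than $1$, and $(0,0)$ takes the rest.

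Fix $m$. Let $(a_x,b_x)$ be the label of $x$ if $F(x)=m$, and $(0,0)$ otherwise. Then all the variables $a_x,b_x$ are independent Bernoulli$(\alpha)$. Define
$$
H_a=\lambda I+\alpha^{-1}\sum_xa_xu_xu_x^*,\qquad e_a=\sum_x(a_x/\alpha-1)u_x,
$$
and define $H_b,e_b$ in the same way. Put $y=H_a^{-1}e_b$ and $y'=H_b^{-1}e_a$.

We claim that, with probability at least $1-1/L$, every $m$ satisfies
$$
\max_x|\langle u_x,y\rangle|\le\tfrac1{12},\qquad \max_x|\langle u_x,y'\rangle|\le\tfrac1{12},\qquad \sum_xa_x\le2\alpha L,\qquad\sum_xb_x\le2\alpha L. \tag{6}
$$

Let $B=\tau/\alpha=4Md/L\le4/(C\ln L)$. Apply (3) to $H^{-1/2}H_aH^{-1/2}$, using (5) and splitting the deterministic term into small pieces. This gives $H_a\succeq H/2$, except with probability $Le^{-1/(8B)}$.

Condition on such an $a$ and fix $x$. The numbers $c_{x'}=\langle u_x,H_a^{-1}u_{x'}\rangle$ satisfy $|c_{x'}|\le2\tau$ by Cauchy–Schwarz. Since $\Sigma\preceq2H_a$,
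$$
\sum_{x'}c_{x'}^2=\langle u_x,H_a^{-1}\Sigma H_a^{-1}u_x\rangle\le2\langle u_x,H_a^{-1}u_x\rangle\le4\tau .
$$
Thus $\langle u_x,y\rangle=\sum_{x'}(b_{x'}/\alpha-1)c_{x'}$ is a sum of independent centered terms bounded by $2B$, with total variance at most $4B$. Bernstein's inequality gives
$$
\Pr\big[|\langle u_x,y\rangle|>\tfrac1{12}\,\big|\,a\big]\le2\exp\Big(-\frac{1/144}{8B+B/9}\Big)\le2e^{-1/(1200B)}.
$$
Finally, $\Pr[\sum_xa_x>2\alpha L]\le e^{-\alpha L/3}\le e^{-1/(3B)}$.

The same estimates hold with $a$ and $b$ exchanged. The hypothesis implies $L\ge 8M$, so the total failure probability is at most
$$
2M(3L+1)e^{-1/(1200B)}\le8ML\cdot L^{-3}\le1/L .
$$
This proves the claim.

### Step 3: each sample corrects the other

Assume (6), and set
$$
w_x=\frac{a_x(1-\langle u_x,y\rangle)+b_x(1-\langle u_x,y'\rangle)}{2\alpha}.
$$
Then $0\le w_x\le13M/6$, and $w$ is supported on at most $2L/M$ words of $F^{-1}(m)$. Moreover,
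$$
\sum_xw_xu_x=\tfrac12\big[u+e_a-(H_a-\lambda I)y+u+e_b-(H_b-\lambda I)y'\big]=u+v,
$$
where $v=\frac\lambda2(y+y')$. By (6),
$$
\lambda\|y\|^2\le\langle y,H_ay\rangle=\sum_x(b_x/\alpha-1)\langle u_x,y\rangle\le\frac{3L}{12},
$$
and the same bound holds for $y'$. With (5), this gives $\|v\|^2\le\lambda L/4\le\lambda\|u\|^2/2$.

Since $\langle u_x,u\rangle=p_x$,
$$
\zeta:=\sum_xw_xp_x=\langle u+v,u\rangle\ge(1-2^{-1/2})L/2 .
$$
Define $\pi_m(x)=w_xp_x/\zeta$. Then $\pi_m(x)\le15M/L$, and Eve's density is $Q_{\pi_m}=\sqrt{Q_p}\,(u+v)/\zeta$.

Let $\vartheta$ be the angle between $u$ and $u+v$. Then $\sin^2\vartheta\le\lambda/2$, so
$$
\chi^2(Q_{\pi_m}\|\bar Q)=\frac{\|u\|^2\|u+v\|^2}{\langle u+v,u\rangle^2}-1=\tan^2\vartheta\le\lambda .
$$
For every law of $S$, it follows that
$$I(S;Z)\le\max_mD(Q_{\pi_m}\|\bar Q)\le\max_m\chi^2(Q_{\pi_m}\|\bar Q)\le\lambda.$$

For (2), note that $t/(t+\lambda)\le(t/\lambda)^{1/s}$ when $t\ge0$ and $s\ge1$. Hence $d(\lambda)\le\lambda^{-1/s}\Lambda_s$. Taking $\lambda$ to be the right side of (2) satisfies the hypothesis. ∎

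## 4. Proof of Theorem 2

In this section $\beta=1/s\in(0,1]$. For $A\succeq0$, the quantity $\operatorname{tr}A^\beta$ is monotone in $A$. By concavity, it is at most $\sum_iA_{ii}^\beta$ in any orthonormal basis.

### Part (a)

Let $X\sim P$ on the code, and let $\xi=\xi(X)$. Let $V$ be any collection of variables $X_j$ or $Z_j$ with $j\ne i$. Conditionally on $V$, apply the hypothesis to the function $\mathbb E[\xi|V,X_i]$ of $X_i$. This gives
$$
\|\mathbb E[\xi|V,Z_i]\|_2^2\le(1-\eta)\|\mathbb E[\xi|V]\|_2^2+\eta\|\mathbb E[\xi|V,X_i]\|_2^2 .
$$
Apply this for $i=1,\dots,n$ in turn. As operators on $L^2(P)$, we obtain
$$G_P\preceq\Gamma:=\mathbb E_J\Pi_J .$$
Here $J\subseteq[n]$ contains each index independently with probability $\eta$, and $\Pi_J$ projects onto the space $V_J$ of functions of $X_J$.

Choose a basis $1,e_1,\dots,e_{q-1}$ of the one-letter functions, and call their tensor products monomials. There are $N_j=\binom nj(q-1)^j$ monomials of degree $j$, meaning that they have $j$ nonconstant factors. Let $V_{<j}\subseteq L^2(P)$ be the span of the monomials of degree less than $j$, with projection $\Pi_{<j}$.

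The projection $\Pi_{<j+1}-\Pi_{<j}$ has rank at most $N_j$. Put $t_j=\operatorname{tr}\Gamma(\Pi_{<j+1}-\Pi_{<j})$. For each $k$,
$$\operatorname{tr}\Pi_J(I-\Pi_{<k})\le\dim V_J-\dim(V_J\cap V_{<k}).$$
The right side is at most the number of monomials supported in $J$ of degree at least $k$. Averaging over $J$ gives
$$
\sum_{j\ge k}t_j\le\sum_{j\ge k}N_j\eta^j\qquad\text{for all }k\ge0.
$$
The sequence $\eta^{(\beta-1)j}$ is nondecreasing, so summation by parts yields $\sum_jt_j\eta^{(\beta-1)j}\le\sum_jN_j\eta^{\beta j}$.

Now use an orthonormal basis adapted to the spaces $V_{<j}$, then concavity, then the weighted AM–GM inequality:
$$
\operatorname{tr}\Gamma^\beta\le\sum_jN_j^{1-\beta}t_j^\beta\le\sum_j\big[(1-\beta)N_j\eta^{\beta j}+\beta t_j\eta^{(\beta-1)j}\big]\le\sum_jN_j\eta^{\beta j}.
$$
The last sum is $(1+(q-1)\eta^\beta)^n$.

### Part (b)

Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$. For $t\in\mathbb C$, expand
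$$
W_{tx}(z):=\varphi(z)e^{t\langle x,z\rangle-t^2\|x\|^2/2}=\sum_{j\ge0}t^jW_{x,j}(z).
$$
Each $W_{x,j}$ is a homogeneous polynomial of degree $j$ in $x$.

Let $P$ be a law on the code with mean $\mu$. Jensen's inequality gives $Q_P(z)\ge\varphi(z)e^{\langle\mu,z\rangle-n\gamma/2}$. For $|t|=\rho$, Gaussian integration then gives
$$
\int\frac{|W_{tx}|^2}{Q_P}\le\exp\Big(\rho^2\|x\|^2-2\operatorname{Re}(t)\langle x,\mu\rangle+\frac{\|\mu\|^2+n\gamma}2\Big)\le e^{n\gamma(1+\rho)^2}.
$$
By Parseval's identity on the circle $|t|=\rho$, we get $\sum_j\rho^{2j}\int W_{x,j}^2/Q_P\le e^{n\gamma(1+\rho)^2}$. By Cauchy–Schwarz,
$$
\int\frac{(\sum_{j>k}W_{x,j})^2}{Q_P}\le T:=\frac{\rho^{-2k}e^{n\gamma(1+\rho)^2}}{\rho^2-1}.
$$

The matrix $G_P$ is the Gram matrix of the vectors $\sqrt{P_x}\,W_x/\sqrt{Q_P}$. Their truncations to degree at most $k$ span a space of dimension at most $N=\binom{n+k}k$. By the Eckart–Young theorem, the eigenvalues of $G_P$ after the largest $N$ sum to at most $T$. Hence $d(T/N)\le2N$.

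Take $k=\lfloor\delta'n\rfloor$ with $\delta'<\delta$. Then $\frac1n\ln N\to(1+\delta')\ln(1+\delta')-\delta'\ln\delta'<r$. If the claimed exponent is positive and $\delta'$ is close to $\delta$, Theorem 1 applies for large $n$ with $\lambda=T/N$. Now let $\delta'\uparrow\delta$.

### Part (c)

For a letter $a$, put $v_a=W_a/\sqrt{Q_P}$. On the span of these vectors, $A=\sum_aP_av_av_a^*$ is invertible and has the same nonzero eigenvalues as $G_P$. For a codeword $x$, put $v_x=\bigotimes_iv_{x_i}$.

The modified channel is $W'_x=(1-\nu)W_x+\nu Q_P^{\otimes n}$. Every mixture of the $W'_x$ is at least $\nu Q_P^{\otimes n}$. Also, $W'_x/\sqrt{Q_P^{\otimes n}}$ is the image of $v_x$ under the contraction $(1-\nu)I+\nu ee^*$, where $e=\sqrt{Q_P^{\otimes n}}$.

So for any law $p$ on the code, the modified matrix $G'_p$ is at most $\nu^{-1}$ times the Gram matrix of the vectors $\sqrt{p_x}\,v_x$. Thus
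$$\operatorname{tr}(G'_p)^\beta\le\nu^{-\beta}\operatorname{tr}\Sigma^\beta,\qquad\text{where }\Sigma=\sum_xp_xv_xv_x^* .$$
Hölder's inequality in an eigenbasis of $B=A^{\otimes n}$ gives
$$\operatorname{tr}\Sigma^\beta\le(\operatorname{tr}\Sigma B^{\beta-1})^\beta(\operatorname{tr}B^\beta)^{1-\beta}.$$
By constant composition and AM–GM,
$$
\langle v_x,B^{\beta-1}v_x\rangle=\prod_a\langle v_a,A^{\beta-1}v_a\rangle^{nP_a}\le(\operatorname{tr}A^\beta)^n .
$$
Therefore $\operatorname{tr}\Sigma^\beta\le(\operatorname{tr}A^\beta)^n$, as required. ∎

## 5. Achievability for BMS channels

### Proof of Theorem 3

Under $Q^{\otimes n}$, write $z_i=\theta_iy_i$, where $\theta_i=|z_i|$ and $y$ is an independent uniform sign vector. Fix $\theta$. For $u=\pm1$,
$$
(1+\theta_iu)^{1+s}=c(\theta_i)(1+\theta_i'u),\qquad c(t)=\tfrac12\big[(1+t)^{1+s}+(1-t)^{1+s}\big],
$$
for some $\theta_i'$ with $\theta_i\le\theta_i'\le1$. Define
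$$
g(y)=\sum_xP_x\prod_i(1+\theta'_ix_iy_i),\qquad \tilde g(y)=\sum_xP_x\prod_i(1+\theta_ix_iy_i).
$$
Then $g\ge0$, $\mathbb E_yg=1$, and
$$
e^{\psi(s,P)}=\mathbb E_\theta\Big[\prod_ic(\theta_i)\cdot\mathbb E_y[g\,\tilde g^{-s}]\Big].
$$

Let $J$ contain each $i$ independently with probability $\theta_i/\theta'_i$, where $0/0=1$. Put $g_J=\mathbb E[g|y_J]$, so that $\tilde g=\mathbb E_Jg_J$. Every $g_J$ is positive wherever $g$ is. By convexity of $1/t$,
$$
\mathbb E_y[g/\tilde g]\le\mathbb E_J\mathbb E_y[g/g_J]\le1,
$$
where terms with $g=0$ are omitted. Jensen's inequality under the probability density $g$ now gives $\mathbb E_y[g\tilde g^{-s}]\le1$.

Since $\mathbb E\,c(\theta_i)=e^{\psi(s)}$, we conclude that $\psi(s,P)\le n\psi(s)$. The leakage bound follows from (1). ∎

*Remark.* Section III of [1] quotes concavity of $P\mapsto e^{\psi(s,P)}$, from which Theorem 3 would follow by symmetrization. The final version of [2] asserts concavity only for $e^\phi$, and it fails for $e^\psi$. To see this, take $s=1$ and the three words $x,x',-x$, where $x'$ differs from $x$ in one place. Let $n\to\infty$ and then $\epsilon\to0$. The values of $e^\psi$ at $(\epsilon,\epsilon,1-2\epsilon)$, at $(\frac12,0,\frac12)$, and at their midpoint tend to $2+\eta$, $2$ and $2$ respectively.

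### Achievability in Theorem 4

Discard at most half of the code so that $M$ divides its size. A uniformly random partition into equal bins is two-universal. So Theorem 3 gives the exponent $E_H(r)$, uniformly over codes and $M$. When $E_H(r)=0$, the bound $I(S;Z)\le n\ln2$ suffices.

Next we check that $\eta=\mathbb E_Qz^2$ satisfies the hypothesis of Theorem 2(a). The variable $\theta=|Z|$ is independent of the input bit $X$. Given $\theta$, the output sign $Y$ has $\mathbb EY=\theta\,\mathbb EX$. Its squared correlation with $X$ is therefore $\theta^2\operatorname{Var}X/\operatorname{Var}Y\le\theta^2$. All functions of a bit are affine, so averaging over $\theta$ proves the hypothesis.

Theorems 1 and 2(a) thus give the exponent $s(r-\ln(1+\eta^{1/s}))$ for every $s\ge1$. If $r\ge r_*$, write $\delta=\delta(r)$ and choose $s\ge1$ with $\eta^{1/s}=\delta/(1-\delta)$. The exponent becomes
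$$
s\big(h(\delta)+\ln(1-\delta)\big)=\delta\ln(1/\eta)=:E_x(r).
$$

## 6. The converse in Theorem 4

We construct codes on which Eve can weakly estimate every binary function of the codeword, whatever distribution the encoder uses.

Write $z^T=\prod_{i\in T}z_i$, and let
$$K(z)=\prod_i(1+z_i)=\sum_{T\subseteq[n]}z^T .$$
In this section $\mathbb E_Q$ denotes expectation under $Q^{\otimes n}$. The functions $z^T$ are orthogonal under this law, with squared norms $\eta^{|T|}$.

**Lemma 6.** Let $k:[-1,1]^n\to\mathbb R$ be bounded and measurable, let $\mathcal D$ be a family of subsets of $[n]$, and let $N\ge6$ be an integer. Put $\beta_T=\mathbb E_Q[k(z)z^T]$ and $a=\sum_{T\notin\mathcal D}\beta_T$, and assume $a\ne0$. Define
$$
\Delta=\frac{2|\mathcal D|}N+\frac{2N}{a^2}\sum_{T\notin\mathcal D}\beta_T^2,\qquad
V=\frac{\mathbb E_Q[k^2K]+N\,\mathbb E_Q[k^2]}{a^2}.
$$
If $\Delta\le1/640$, there is a code $\mathcal C$ with $|\mathcal C|>N/10$ such that $\mathcal I(\mathcal C,M)\ge1/(1280V)$ for every even $M\le|\mathcal C|$.

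**Proof.** *Step 1: estimating most sign patterns at most words.* Take independent uniform words $X_1,\dots,X_N\in\{\pm1\}^n$ and an independent uniform $\sigma\in\{\pm1\}^N$. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto the span of the vectors $(X_i^T)_{i\le N}$ for $T\in\mathcal D$. Set
$$
c=(I-\Pi)\sigma,\qquad g_\sigma(z)=a^{-1}\sum_jc_j\,k(X_j\circ z),
$$
where $\circ$ is the coordinatewise product.

Write $W_xg$ for the mean of $g(Z)$ when $x$ is sent. By symmetry of $Q$,
$$W_{x'}[k(x\circ\cdot)]=\sum_T\beta_Tx^Tx'^T .$$
The terms with $T\in\mathcal D$ vanish when summed against $c$. Hence
$$
W_{X_i}g_\sigma=c_i+a^{-1}\sum_{j\ne i}c_j\sum_{T\notin\mathcal D}\beta_TX_j^TX_i^T .
$$
Given the words, $\mathbb E[cc^*]=I-\Pi\preceq I$ and $\mathbb E\|c-\sigma\|^2\le|\mathcal D|$. Averaging first over $\sigma$ and then over the words gives
$$
\mathbb E\,\frac1N\sum_i(W_{X_i}g_\sigma-\sigma_i)^2\le\Delta,\qquad \mathbb E\,\frac1N\sum_iW_{X_i}(g_\sigma^2)\le V .
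$$
By Markov's inequality, we can fix the words so that, for at least half of all $\sigma$, these two averages over $i$ are at most $1/160$ and $4V$ respectively. For each such $\sigma$,
$$
\sigma_iW_{X_i}g_\sigma\ge\tfrac12\quad\text{and}\quad W_{X_i}(g_\sigma^2)\le160V \tag{7}
$$
hold for all $i$ outside a set $B_\sigma$ of size at most $N/20$.

*Step 2: all sign patterns on a subcode.* There are at most $e^{Nh(1/20)}\le e^{0.2N}$ possible sets $B_\sigma$. So one set $B$ is shared by at least $2^{N-1}e^{-0.2N}$ patterns. The number of distinct restrictions of these patterns to $[N]\setminus B$ is at least
$$
\tfrac12\,2^{0.95N}e^{-0.2N}\ge\tfrac12e^{0.45N}>e^{0.33N}\ge\sum_{j\le N/10}\binom Nj .
$$
By the Sauer–Shelah lemma, they shatter a set $J\subseteq[N]\setminus B$ with $|J|>N/10$. That is, every sign pattern on $J$ is the restriction of some $\sigma$ satisfying (7) throughout $J$. By (7), the words $X_i$ with $i\in J$ are distinct. Let $\mathcal C$ consist of these words.

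*Step 3: every scheme leaks.* Take any scheme on $\mathcal C$ with $M$ even. Label half of the messages $+1$ and the rest $-1$, and let $Y$ be the label of $S$. Through $f$, this defines a sign pattern on $J$. So (7) supplies a function $g$ with $\mathbb E[Yg(Z)]\ge\frac12$ and $\mathbb E\,g(Z)^2\le160V$. By data processing, Pinsker's inequality and Cauchy–Schwarz,
$$
I(S;Z)\ge I(Y;Z)\ge\tfrac12\mathbb E\big[\mathbb E[Y|Z]^2\big]\ge\frac{(\mathbb E[Yg(Z)])^2}{2\,\mathbb E\,g(Z)^2}\ge\frac1{1280V}.\qquad∎
$$

We apply the lemma with $N=\lceil20e^{nr}\rceil$ and $M=2$, so that $|\mathcal C|/M\ge e^{nr}$. Write
$$\bar E(r)=\limsup_{n\to\infty}-\frac1n\ln\mathcal I_n(r).$$

**Claim A.** For all $0<r<\ln2$, we have $\bar E(r)\le E_x(r)=\delta(r)\ln(1/\eta)$.

Let $j$ be the least integer with $b:=\binom nj\ge1280N$. Then $j/n\to\delta(r)$. Take $k=\sum_{|T|=j}z^T$ and $\mathcal D=\emptyset$. Then $a=b\eta^j$, $\Delta=2N/b\le1/640$, and $\mathbb E_Qk^2=b\eta^j$.

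Since $\mathbb E_Q[(z^T)^2K]=\eta^{|T|}$, Cauchy–Schwarz gives $\mathbb E_Q[k^2K]\le b^2\eta^j$. Thus $V\le2\eta^{-j}$, which proves the claim.

**Claim B.** For $r\le r_*$, we have $\bar E(r)\le E_H(r)$.

By Claim A we may assume $E_x(r)>E_H(r)$. Choose $\delta'<\delta(r)$ with $\delta'\ln(1/\eta)>E_H(r)$. Put
$$
j=\lfloor\delta'n\rfloor,\qquad\mathcal D=\{T:|T|\le j\},\qquad k=\min(1,K/N),\qquad A=\mathbb E_Q[kK]=\sum_T\beta_T .
$$
We first show that
$$
A\ge e^{-nE_H(r)-o(n)}. \tag{8}
$$
Let $s\in[0,1]$ attain $E_H(r)$, and put $t=\psi'(s)$. The optimality conditions for $s$ give $(r-t)^+=s(r-t)$. Under the product law $e^{-n\psi(s)}K^{1+s}Q^{\otimes n}$, the variable $\frac1n\ln K$ tends to $t$ in probability. Changing measure,
$$
A\ge\exp\big(n[\psi(s)-st-(r-t)^+]-o(n)\big),
$$
which is (8). In particular, $\eta^j/A\to0$.

Since $k\le1$ and $Nk\le K$, we have $\mathbb E_Q[k^2K]\le A$ and $N\,\mathbb E_Qk^2\le A$. Bessel's inequality gives
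$$
\sum_T\beta_T^2\eta^{-|T|}\le A/N. \tag{9}
$$
Hence $N\sum_{T\notin\mathcal D}\beta_T^2\le A\eta^j$.

Because $\delta'<\eta/(1+\eta)$, the terms $\binom ni\eta^i$ increase for $i\le j$. Because $h(\delta')<r$, for large $n$ we get
$$\sum_{T\in\mathcal D}\eta^{|T|}\le(n+1)\binom nj\eta^j\le N\eta^j .$$
Cauchy–Schwarz and (9) now give $|A-a|\le\sqrt{A\eta^j}=o(A)$. Also $|\mathcal D|/N\to0$.

Therefore $\Delta\to0$ and $V\le(2+o(1))/A$. Lemma 6 and (8) prove the claim.

**Conclusion.** Claims A and B, together with Section 5, give the limit in Theorem 4. They also show that $E_H(r_*)=E_x(r_*)$. For $r>r_*$,
$$E_x'(r)=\frac{\ln(1/\eta)}{\ln\big((1-\delta(r))/\delta(r)\big)}>1,$$
whereas $E_H$ is $1$-Lipschitz. Hence $E_x(r)>E_H(r)$ for $r>r_*$. ∎

## 7. Proof of Proposition 5

In the standard scheme, $X$ is uniform on $\mathcal C$ and independent of $F$. Subtracting the variance within bins from the total variance gives
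$$
\mathbb E\big\|\mathbb E[X|S,F]-\mathbb EX\big\|^2=\frac1{2L^2}\sum_{x\ne x'}\|x-x'\|^2\big(1-M\Pr[F(x)=F(x')]\big).
$$
By two-universality, each factor in parentheses is nonnegative. Since the bins have size $L/M$, these factors sum to $M-1$ for each fixed $x$. As $\|x-x'\|^2\ge4$, the right side is at least $2(M-1)/L\ge M/L$.

Some coordinate $i$ therefore contributes at least $M/(nL)$. We have $|Z_i|\le1$ and $\mathbb E[Z_i|S,F]=\eta\,\mathbb E[X_i|S,F]$. Pinsker's inequality gives
$$I(S;Z|F)\ge I(S;Z_i|F)\ge\frac{\eta^2M}{2nL}.\qquad∎$$
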